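\documentclass{lmcs}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title[Boolean Basis and Quantifier Number with $k$ Variables]{Boolean Basis and Quantifier Number in First-Order Logic with Finitely Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many quantifiers can be necessary to separate two structures with $n$ elements by a first-order sentence with $k$ variables? For every $k\geq 3$ we answer this question up to a polylogarithmic factor in the exponent: $2^{\Omega((n/\log n)^{k-1})}$ quantifiers can be necessary, and $2^{O(n^{k-1})}$ always suffice. The best previous lower bound was $2^{\Omega(n)}$. Our bound holds even if all Boolean functions are allowed as connectives. The same structures require quantifier depth $\Omega((n/\log n)^{k-1})$, which is also optimal up to a polylogarithmic factor. We further determine the effect of the bi-implication on first-order formula size. For every $k\geq 2$, removing it from $k$-variable sentences requires an exponential number of quantifiers, whereas four additional variables allow a polynomial translation. Finally, for every $k\geq3$, DAGs with $k$ variables are exponentially more succinct than formulas with $k$ variables over any Boolean basis.
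\end{abstract}

\maketitle

\section{Introduction}
Pebble games \cite{Imm82} describe the quantifier depth that a first-order sentence with $k$ variables needs in order to separate two structures. Depth can be a poor estimate for the length of a sentence, so other games were developed for the number of quantifiers \cite{Imm81,Vin24} and for formula size \cite{AI03,HV19}. These games are much harder to analyse. As a result, basic questions about the length of formulas in the $k$-variable logic $\FO^k$ have remained open. In this paper we answer two of them.

The first question concerns the Boolean connectives. In propositional logic the bi-implication $\leftrightarrow$ can be removed at polynomial cost \cite{Pra75}. Berkholz, Kuske and Schwarz \cite{BKS25} showed that the cost is exponential in modal logic. Pfau \cite{Pfa26} extended this to further classes of Kripke structures and to computation tree logic, and asked what happens in first-order logic. For unrestricted first-order logic a known technique \cite{FR79,Avi03} gives a polynomial translation, which we recall in Lemma~\ref{lem:elim}. That technique stores truth values in additional variables, so it does not apply to $\FO^k$. We show that nothing can replace it. For every $k\geq2$ there are $k$-variable sentences with bi-implication of size $O(r)$ whose equivalents in $\FO^k$ all have at least $2^{r-1}$ quantifiers (Theorem~\ref{thm:basis}).

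The second question is due to Vinall-Smeeth \cite{Vin24}. Suppose that two structures with $n$ elements can be separated in $\FO^k$. How many quantifiers does a separating sentence need in the worst case? For $k\geq 3$ he proved a lower bound of $2^{\Omega(n)}$, using relations of arity $k$. He obtained almost tight bounds only for the existential-positive fragment. Our main result, Theorem~\ref{thm:main}, shows that for every $k\geq3$ the answer for $\FO^k$ lies between
\[
2^{\Omega\left((n/\log n)^{k-1}\right)}\qquad\text{and}\qquad 2^{O\left(n^{k-1}\right)}.
\]
The lower bound uses a fixed signature of arity $\max(k-1,3)$ and allows arbitrary Boolean connectives.

Such a bound was out of reach partly because the corresponding bound for quantifier depth was missing. Berkholz and Nordstr\"om \cite{BN23} proved a depth lower bound of $n^{\Omega(k/\log k)}$. Grohe, Lichter and Neuen \cite{GLN23} improved it to $n^{\Omega(k)}$, and together with Schweitzer \cite{GLNS23} they obtained $\Omega(n^{(k-1)/2})$ on graphs. Our structures need depth $\Omega((n/\log n)^{k-1})$, which nearly matches the standard upper bound $O(n^{k-1})$. The earlier bounds also hold in the presence of counting quantifiers, while ours do not. For $k\geq4$ this is unavoidable, since with counting, depth $O(n^{k-2}\log n)$ suffices on structures of arity at most $k-1$ \cite{GLN23}.

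Several other results are related. Exponential gaps between different numbers of variables were proved in \cite{GS05,Vin24}, between $\FO^3$ and the calculus of relations in \cite{UN26}, and for positive fragments in \cite{BC26}. Berkholz, Lichter and Vinall-Smeeth \cite{BLV24} proved a bound of the form $2^{\Omega(n^{k/2})}$ for a different measure, the size of narrow tree-like resolution refutations of graph isomorphism.

Both of our constructions store hidden information in \emph{sets of $k-1$ elements}. A formula can only access this information while it uses all of its free variables, and there are about $n^{k-1}$ places to store it. We choose the information at random, so that a formula learns it only along the routes that we provide. The ingredients have well-known sources. Random structures with extension properties go back to \cite{Fag76}. Parity constraints that let Duplicator move a discrepancy through a structure come from \cite{Imm81,CFI92} and are used in \cite{BN23,Vin24}. The fact that a single occurrence of a subformula acts monotonically is central to \cite{BKS25}. As in \cite{GS05}, we argue directly on formulas instead of introducing a game.

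\section{Preliminaries}
\subsection{First-order logic with bi-implication}
Signatures are finite and relational, structures are finite and non-empty, and equality is always available. The number $k\geq2$ is fixed, and constants in $O$- and $\Omega$-notation may depend on it.

The formulas of $\FO^k[\leftrightarrow]$ are given by the grammar
\[
\varphi::=\bot\mid\top\mid\alpha\mid\lnot\varphi\mid(\varphi\lor\varphi)\mid(\varphi\land\varphi)\mid(\varphi\leftrightarrow\varphi)\mid\exists x_i\,\varphi,
\]
where $1\leq i\leq k$ and $\alpha$ is an atom over the variables $x_1,\dots,x_k$. We use $\forall$ and $\to$ as abbreviations. The logic $\FO^k$ consists of the formulas without $\leftrightarrow$. In $\FO^k[\mathrm{all}]$ every Boolean function of every arity is a connective. A sentence \emph{separates} two structures if it holds in exactly one of them.

A \emph{quantified formula} is a formula of the form $\exists x_i\,\beta$. Every formula is a Boolean combination of atoms and of occurrences of quantified formulas that are not in the scope of another quantifier. We call these occurrences its \emph{components}. A \emph{full assignment} gives values to all $k$ variables, and an \emph{$i$-assignment} gives values to all variables except $x_i$. The truth value of $\exists x_i\,\beta$ is determined by an $i$-assignment.

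\subsection{Succinctness and directed acyclic graphs}
The \emph{size} $|\varphi|$ is the number of nodes of the syntax tree of $\varphi$. The \emph{quantifier number} $|\varphi|_Q$ is the number of occurrences of quantifiers, and the \emph{depth} is the largest number of nested quantifiers. The logic $\mathrm{DAG}(\FO^k)$ has the same formulas as $\FO^k$, but the size of a formula is the number of its distinct subformulas.

A logic $L_1$ is \emph{exponentially more succinct} than $L_2$ if there are a constant $c>1$, a signature and arbitrarily large $L_1$-sentences $\varphi$ over this signature such that every $L_2$-sentence equivalent to $\varphi$ has size at least $c^{|\varphi|}$.

\section{Upper bounds}
We start with the upper bounds against which our results should be measured. Both lemmas use standard ideas.

\begin{lem}\label{lem:elim}
Every $\FO^k[\leftrightarrow]$-sentence $\varphi$ is equivalent to an $\FO^k$-sentence of size $2^{O(|\varphi|)}$ and to an $\FO^{k+4}$-sentence of size polynomial in $|\varphi|$.
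\end{lem}

\begin{proof}
For the first claim, expand every bi-implication by its definition.

For the second claim, first consider structures with at least two elements, and take new variables $u,u',u'',v$. For every subformula $\psi$ we define a formula $\psi^*(u)$ without bi-implication that expresses $\psi\leftrightarrow u=v$. For atoms and constants we expand this equivalence. Further we put
\begin{align*}
(\lnot\psi)^*(u)&:=\lnot\psi^*(u),\\
(\psi\circ\chi)^*(u)&:=\exists u'\exists u''\,\bigl(\psi^*(u')\land\chi^*(u'')\land\tau_\circ\bigr),\\
(\exists x\,\psi)^*(u)&:=\exists u'\forall x\,\bigl((u\neq v\lor x=u')\to\psi^*(u)\bigr).
\end{align*}
Here $\circ$ is a binary connective, and $\tau_\circ$ is a fixed formula without bi-implication for $((u'=v)\circ(u''=v))\leftrightarrow u=v$. The formulas $\psi^*(u')$ and $\chi^*(u'')$ arise by permuting $u,u',u''$. The last line expresses $\exists x\,\psi$ if $u=v$, and $\forall x\,\lnot\psi$ otherwise. So $\exists u\exists v\,(u=v\land\varphi^*(u))$ is a translation of linear size.

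On structures with one element, $\varphi$ is a propositional formula in the atoms $R(v,\dots,v)$. By Pratt's theorem \cite{Pra75}, every propositional formula with $\leftrightarrow$ has an equivalent of polynomial size over $\lnot,\land,\lor$. The sentence $\exists u\exists v\,u\neq v$ selects the appropriate translation.
\end{proof}

\begin{lem}\label{lem:upper}
If two structures with $n$ elements can be separated in $\FO^k$, then they are separated by an $\FO^k$-sentence of depth $O(n^{k-1})$ with $2^{O(n^{k-1})}$ quantifiers.
\end{lem}

\begin{proof}
We build a list $\theta_1,\theta_2,\dots$ of quantified formulas. A \emph{type} over $\theta_1,\dots,\theta_t$ is a conjunction that contains every atom and every $\theta_j$ with $j\leq t$ once, either negated or not. For each $i$, the listed formulas that begin with $\exists x_i$ partition the $2n^{k-1}$ many $i$-assignments of the two structures. As long as there are an index $i$ and a type $\tau$ such that $\exists x_i\,\tau$ refines the $i$th partition, we append this formula to the list. The process stops after $m\leq 2kn^{k-1}$ steps. By induction, $\theta_t$ has depth at most $t$ and at most $2^{t-1}$ quantifiers.

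At the end, each formula $\exists x_i\,\tau$ agrees on both structures with a Boolean combination of listed formulas. By induction, every $\FO^k$-formula therefore agrees on both structures with a disjunction of types. As a separating sentence exists, a type $\tau$ realised in the first structure is not realised in the second. Hence $\exists x_1\dots\exists x_k\,\tau$ separates them. It has depth at most $m+k$ and at most $2^m+k$ quantifiers.
\end{proof}

\section{Succinctness between $\FO^k[\leftrightarrow]$ and $\FO^k$}\label{sec:basis}
Let $k\geq2$ and $r\geq2$. We construct two structures whose $(k-1)$-element subsets carry hidden colours, arranged in stages $0,\dots,r$. To pass from one stage to the next, a formula has to recognise two colours at once. With a bi-implication this takes one occurrence of the previous formula. We show that without it the number of quantifiers doubles.

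\subsection{Saturated structures}
For $0\leq s<r$ let $\Gamma_s=\{o_s,a_s,b_s\}$, and let $\Gamma_r=\{o_r,a_r\}$. The elements of $\Gamma_s$ are the \emph{colours of stage $s$}, and $\Gamma$ is the set of all colours. We define two relations on $\Gamma$:
\begin{itemize}
\item $c\to_E c'$ if $c$ and $c'$ have the same stage $s<r$, and $c=b_s$ or $c'=a_s$;
\item $c\to_D c'$ if $c$ has stage $s\geq1$, $c'$ has stage $s-1$, and $(c,c')\neq(a_s,o_{s-1})$.
\end{itemize}

Take a finite set and give each of its $(k-1)$-element subsets a colour. Let each $k$-element subset $K$ carry at most one \emph{arrow} $(R,T,T')$. Here $R\in\{D,E\}$, and $T,T'$ are different $(k-1)$-element subsets of $K$ whose colours $c,c'$ satisfy $c\to_R c'$. These data define a structure with $k$-ary relations $D,E$ and $(k-1)$-ary relations $L,H$. All four relations contain only tuples with distinct entries.
\begin{itemize}
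\item For $R\in\{D,E\}$, the atom $R(\bar y,u,v)$ holds if $\{\bar y,u,v\}$ carries the arrow $(R,\{\bar y,u\},\{\bar y,v\})$.
\item $L(\bar x)$ holds if $\{\bar x\}$ has colour $a_0$ or $b_0$.
\item $H(\bar x)$ holds if the colour of $\{\bar x\}$ has stage $r$.
\end{itemize}
The colours themselves are not part of the structure.

A \emph{pattern} on a set of variables consists of an equivalence relation on these variables, a colour for each set of $k-1$ equivalence classes and, if there are $k$ classes, at most one arrow that respects the colours. Every assignment has a pattern, which determines the truth values of all atoms. Let $\Gamma'\subseteq\Gamma$. A structure as above is \emph{saturated for $\Gamma'$} if it uses only colours from $\Gamma'$ and has the following property. For every $i$-assignment $g$, every pattern on all $k$ variables that extends the pattern of $g$ and has its colours in $\Gamma'$ is the pattern of an extension of $g$.

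\begin{lem}\label{lem:saturated}
There is a constant $C$ such that, whenever $n\geq Cr^{k-1}\log n$ and $n\geq 2$, there are structures $\cA_r$ and $\cB_r$ with $n$ elements that are saturated for $\Gamma$ and for $\Gamma\setminus\{a_r\}$, respectively.
\end{lem}

\begin{proof}
Choose the colours independently and uniformly from the given set. Independently, let every $k$-element set propose either no arrow or one of its $2k(k-1)$ possible arrows, uniformly at random. A proposed arrow is kept if it respects the colours.

Fix an $i$-assignment $g$, condition on its pattern, and fix a pattern that extends it. If this pattern identifies $x_i$ with another variable, it is realised. Otherwise each element outside the image of $g$ realises it with probability at least $(3r+2)^{1-k}/(2k^2)$. These events are independent, because they concern different subsets. So the probability of failure is $\exp(-\Omega(n/r^{k-1}))$. There are $n^{O(1)}$ requirements, and a union bound proves the lemma.
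\end{proof}

\begin{lem}\label{lem:short}
There is an $\FO^k[\leftrightarrow]$-sentence $\varphi_r$ of size $O(r)$, with $2r+k-2$ quantifiers, that separates $\cA_r$ and $\cB_r$.
\end{lem}

\begin{proof}
Write the variables as $\bar y,u,v$, where $\bar y$ has length $k-2$. Put $\lambda_0(\bar y,u):=L(\bar y,u)$, and for $s\geq1$ put
\begin{align*}
\alpha_s(\bar y,u)&:=\forall v\,\bigl(D(\bar y,u,v)\to\lambda_{s-1}(\bar y,v)\bigr),\\
\lambda_s(\bar y,u)&:=\exists v\,\bigl((u=v\lor E(\bar y,u,v))\land(u=v\leftrightarrow\alpha_s(\bar y,v))\bigr).
\end{align*}
The formulas on the right are obtained by exchanging $u$ and $v$. Note that $\lambda_s$ is equivalent to $\alpha_s(\bar y,u)\lor\exists v\,(E(\bar y,u,v)\land\lnot\alpha_s(\bar y,v))$.

Consider sets $\{\bar y,u\}$ whose colour has stage $s$. By saturation and induction, $\alpha_s$ holds exactly for the colour $a_s$, and for $s<r$ the formula $\lambda_s$ holds exactly for $a_s$ and $b_s$. Hence $\varphi_r:=\exists\bar y\,\exists u\,(H(\bar y,u)\land\alpha_r(\bar y,u))$ holds in $\cA_r$ and fails in $\cB_r$.
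\end{proof}

\subsection{The lower bound without bi-implication}
In a saturated structure, the truth value of a formula depends only on the pattern of the assignment. This follows by induction, because the pattern of an $i$-assignment determines the patterns of its extensions. So for a quantified formula $\theta=\exists x_i\,\beta$ we can define $\sem{\theta}_t$ as the set of colours $c\in\Gamma_t$ such that $\theta$ holds in $\cA_r$ under the injective $i$-assignments whose image has colour $c$. We also put $\sem{\lnot\theta}_t:=\Gamma_t\setminus\sem{\theta}_t$.

A subset of $\Gamma_t$ is \emph{trivial} if it is $\emptyset$ or $\Gamma_t$. We call $\theta$ \emph{$s$-blind} if $\sem{\theta}_t$ is trivial for all $t\geq s$. For $1\leq s\leq r$ let $q_s$ be the least quantifier number of a quantified $\FO^k$-formula that is not $s$-blind. Such formulas exist by the proof of Lemma~\ref{lem:short}, and $q_1\geq1$.

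\begin{lem}\label{lem:double}
For $1\leq s<r$ we have $q_{s+1}\geq2q_s$.
\end{lem}

\begin{proof}
Call a quantified formula or its negation $\theta$ \emph{tame} if it is $(s+1)$-blind and $\sem{\theta}_s$ is neither $\{o_s\}$ nor $\{a_s,b_s\}$. Tameness is preserved by negation. We show by induction that every $\FO^k$-formula $\theta=\exists x_i\,\beta$ with $|\theta|_Q<2q_s$ is tame.

At most one component of $\beta$ is not $s$-blind. Suppose that there is one, say $\exists x_j\,\gamma$. It is tame by induction. Let $\chi$ be this component if it lies below an even number of negations, and its negation otherwise. Since $\beta$ contains no bi-implication, it is monotone in $\chi$. Thus
\[
\beta\equiv\beta_0\lor(\beta_1\land\chi),
\]
where $\beta_0$ and $\beta_1$ arise from $\beta$ by replacing the component with constants. If all components are $s$-blind, we take $\beta_0=\beta$, $\beta_1=\bot$ and $\chi=\exists x_j\,\bot$ for some $j\neq i$. In both cases $\chi$ is tame and all components of $\beta_0$ and $\beta_1$ are $s$-blind.

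\emph{Case $j=i$.} Here $\theta\equiv(\exists x_i\,\beta_0)\lor((\exists x_i\,\beta_1)\land\chi)$. The formulas $\exists x_i\,\beta_0$ and $\exists x_i\,\beta_1$ have $|\theta|_Q-|\chi|_Q<q_s$ quantifiers, so they are $s$-blind. For every $t\geq s$, the set $\sem{\theta}_t$ is therefore trivial or equal to $\sem{\chi}_t$. Hence $\theta$ is tame.

\emph{Case $j\neq i$.} The \emph{outline} of a pattern on all $k$ variables arises by replacing each colour of stage at least $s$ with its stage. The outline determines the values of $\beta_0$ and $\beta_1$. So on the patterns with a fixed outline, $\beta$ is equivalent to $\bot$, $\top$ or $\chi$.

Write $T_l$ for the set of values of the variables other than $x_l$, and fix $t\geq s$. Consider the outlines $\omega$ in which $T_i$ has $k-1$ elements and stage $t$. Let $Y_\omega$ be the set of colours that $T_i$ takes in the patterns with outline $\omega$ that satisfy $\beta$. By saturation, $\sem{\theta}_t$ is the union of the sets $Y_\omega$. We determine which of them can be non-trivial.

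Suppose first that $\omega$ identifies $x_i$ with another variable $x_l$. If $l=j$, then $T_j=T_i$. If $l\neq j$, then $T_j$ has fewer than $k-1$ elements and $\omega$ determines the value of $\chi$. So $Y_\omega$ is trivial or equal to $\sem{\chi}_t$.

Now suppose that all variables are distinct in $\omega$. The colours of $T_1,\dots,T_k$ can be chosen independently within the outline, subject only to the arrow. The truth of $\beta$ restricts only the colour of $T_j$. Hence $Y_\omega$ is trivial unless an arrow joins $T_i$ with some $T_l$. In that case $Y_\omega$ is empty or consists of the predecessors, or the successors, of a set $Z$ of colours available for $T_l$. This set $Z$ is a single colour of stage $s-1$, a whole stage, or $\sem{\chi}_{t'}$, where $t'\geq s$ is the stage of $T_l$. By the definitions of $\to_D$ and $\to_E$, a trivial $Z$ gives a trivial $Y_\omega$. For the remaining $Z$ we obtain the following.
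\begin{itemize}
\item For a $D$-arrow into $T_i$, the set $Z$ has stage $t+1$. So it is trivial, because $\chi$ is tame.
\item For a $D$-arrow out of $T_i$, the set $Y_\omega$ is trivial unless $Z=\{o_{t-1}\}$. As $\chi$ is tame, this requires $t=s$, and then $Y_\omega=\{o_s,b_s\}$.
\item For an $E$-arrow, a non-trivial $Z$ requires $t=s$ and $Z=\sem{\chi}_s$. The predecessors of $Z$ form $\Gamma_s$ if $a_s\in Z$, and $\{b_s\}$ otherwise. The successors of $Z$ form $\Gamma_s$ if $b_s\in Z$, and $\{a_s\}$ otherwise.
\end{itemize}

For $t>s$ all sets $Y_\omega$ are trivial, so $\theta$ is $(s+1)$-blind. For $t=s$ put $Y=\sem{\chi}_s$. No $Y_\omega$ equals $\{o_s\}$ or $\{a_s,b_s\}$. So their union is not $\{o_s\}$, and it can be $\{a_s,b_s\}$ only if both $\{a_s\}$ and $\{b_s\}$ occur. The set $\{a_s\}$ occurs only if $Y\neq\emptyset$ and $b_s\notin Y$. The set $\{b_s\}$ occurs only if $a_s\notin Y$. Together these conditions give $Y=\{o_s\}$, which contradicts the tameness of $\chi$. Hence $\theta$ is tame.
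\end{proof}

\begin{lem}\label{lem:long}
Every $\FO^k$-sentence that separates $\cA_r$ and $\cB_r$ has at least $2^{r-1}$ quantifiers.
\end{lem}

\begin{proof}
Let $\psi$ have fewer quantifiers. By Lemma~\ref{lem:double} we have $q_r\geq2^{r-1}$, so all quantified subformulas of $\psi$ are $r$-blind. We show by induction that each subformula has the same value in $\cA_r$ and $\cB_r$ on every pattern without the colour $a_r$. Only subformulas $\exists x_i\,\beta$ need an argument.

The pattern of a witness in $\cB_r$ is also realised in $\cA_r$. Conversely, take the pattern of a witness in $\cA_r$ and replace $a_r$ with $o_r$ everywhere. The arrow, if there is one, still respects the colours. The atoms and the components of $\beta$ keep their values in $\cA_r$, since the components are $r$-blind. So the new pattern satisfies $\beta$ in $\cA_r$. It is realised in $\cB_r$, where it satisfies $\beta$ by induction.
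\end{proof}

\begin{thm}\label{thm:basis}
For every $k\geq2$ the logic $\FO^k[\leftrightarrow]$ is exponentially more succinct than $\FO^k$. More precisely, for every $r\geq2$ the sentence $\varphi_r$ has size $O(r)$, and every equivalent $\FO^k$-sentence has at least $2^{r-1}$ quantifiers.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:short}, every sentence equivalent to $\varphi_r$ separates $\cA_r$ and $\cB_r$. Now apply Lemma~\ref{lem:long}.
\end{proof}

By Lemma~\ref{lem:elim} this gap is optimal up to the constant in the exponent.

\section{Separating structures with $n$ elements}\label{sec:main}
From now on let $k\geq3$. The structures of Section~\ref{sec:basis} have too few stages for our main result. We now divide the universe into about $n/\log n$ classes and use different sets of $k-1$ classes for different stages. The stages are connected by parity gates with two inputs. Reading the two inputs of a gate requires giving up two different variables, and this forces two different subformulas.

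\subsection{A chain of gates}
Let $M\geq k$ and $r=M^{k-1}-k+1$. We take \emph{vertices} $v_0,\dots,v_{r+k-2}$ and $d_t,e_t$ for $0\leq t<r$. Put $\rho_t=\{v_t\}\cup\{v_j\mid t+2\leq j\leq t+k-2\}$. The \emph{wires of stage $t$} are the following sets of $k-1$ vertices:
\[
F_t=\rho_t\cup\{v_{t+1}\},\quad G^1_t=\rho_t\cup\{d_t\},\quad G^2_t=\rho_t\cup\{e_t\},\quad G^3_t=\rho_t\cup\{v_{t+k-1}\}.
\]
So $F_t=\{v_t,\dots,v_{t+k-2}\}$, and the same formula defines a last wire $F_r$.

For each $t<r$ there are four \emph{simplices}, each with $k$ vertices. These are the three \emph{links} $F_t\cup G^1_t$, $G^1_t\cup G^2_t$ and $G^2_t\cup G^3_t$, and the \emph{gate} $F_t\cup G^3_t=\{v_t,\dots,v_{t+k-1}\}$. A link contains exactly the two wires that define it. The gate contains exactly three wires, its \emph{inputs} $F_t$ and $G^3_t$ and its \emph{output} $F_{t+1}$.

A \emph{facet} is a subset of a simplex with $k-1$ vertices. The wires other than $F_0$ and $F_r$ are \emph{hidden}, and all other facets are \emph{public}. Two different vertices are \emph{adjacent} if they lie in a common simplex.

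\begin{lem}\label{lem:clique}
Any $k$ pairwise adjacent vertices form a simplex.
\end{lem}

\begin{proof}
If $v_i$ and $v_j$ are adjacent, then $|i-j|\leq k-1$. So $k$ pairwise adjacent vertices of this form constitute a gate. The vertex $d_t$ has exactly the $k$ neighbours in $\rho_t\cup\{v_{t+1},e_t\}$, and $v_{t+1}$ is not adjacent to $e_t$. So $k$ pairwise adjacent vertices that include $d_t$ form one of the two links containing $d_t$. The same argument applies to $e_t$, with the non-adjacent neighbours $d_t$ and $v_{t+k-1}$.
\end{proof}

The chain has length about $M^{k-1}$, but it can be folded onto $O(M)$ labels.

\begin{lem}\label{lem:fold}
There is a map $\pi$ from the vertices to a set of $O(M)$ labels that is injective on every simplex and satisfies $\pi(f)\neq\pi(f')$ for all different facets $f$ and $f'$.
\end{lem}

\begin{proof}
List the points of $\{1,\dots,M\}^{k-1}$ as $p_0,\dots,p_{r+k-2}$ so that consecutive points differ by $1$ in a single coordinate. Read $p_t$ as the coefficient vector of a polynomial of degree at most $k-2$. Give $v_t$ the \emph{index} $t\bmod k$, give $d_t$ the index $k$, and give $e_t$ the index $k+1$. A vertex with subscript $t$ and index $i$ receives the \emph{mark} $(i,p_t(i))$. There are $O(M)$ marks, and the vertices of a simplex have different indices.

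Consider a facet of one of the four simplices for $t$. The subscripts of its vertices lie between $t$ and $t+k-1$. So its marks determine the values of $p_t$ at $k-1$ different arguments, up to an additive error of $O(1)$. By interpolation this leaves $O(1)$ possibilities for $p_t$, and hence for $t$. Thus every set of marks belongs to only $O(1)$ facets.

Say that two different vertices are in conflict if they lie in facets with the same set of marks. Every vertex lies in $O(1)$ facets, so it is in conflict with $O(1)$ vertices. We can therefore greedily give each vertex one of $O(1)$ numbers so that vertices in conflict have different numbers. Let $\pi$ assign to each vertex its mark and its number. If $\pi(f)=\pi(f')$ and $v\in f\setminus f'$, then some vertex of $f'$ is in conflict with $v$ and has the same number, which is impossible.
\end{proof}

\subsection{The structures}
Let $C$ be a sufficiently large constant. For large $n$ choose $M=\Theta(n/\log n)$ so that a set $V$ of $n$ elements can be divided into \emph{classes} of size at least $C\log n$, one for each label used by $\pi$. Then $r=\Theta((n/\log n)^{k-1})$.

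Let $f$ be a subset of a simplex. A \emph{copy} of $f$ is a subset of $V$ that consists of one element from the class $\pi(v)$ for each $v\in f$. Its elements correspond to the vertices of $f$ through their classes. By Lemma~\ref{lem:fold}, a set is a copy of at most one facet and of at most one simplex. The $(k-1)$-element subsets of a copy of a simplex are copies of its facets.

We will give each copy $T$ of a facet a bit $h(T)$. All sums of bits are taken modulo $2$. For a copy $K$ of a simplex, $h(K)$ denotes the sum of $h(T)$ over the $k$ subsets $T\subseteq K$ of size $k-1$.

Let $S\subseteq V$ with $|S|\leq k-1$, and let $X$ be a class. For $z\in X\setminus S$, the \emph{new sets} are the subsets of $S\cup\{z\}$ that contain $z$ and are copies of facets. Up to the name of $z$, they do not depend on the choice of $z$. A \emph{request} for $S$ and $X$ prescribes a bit for each new set. If $k\geq4$ and $S\cup\{z\}$ is a copy of a simplex, we require that the prescribed bits sum to $h(S)$.

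\begin{lem}\label{lem:bits}
The bits can be chosen so that every request is met by some $z\in X\setminus S$. For $k\geq4$ they can be chosen so that in addition $h(K)=0$ for all copies $K$ of simplices.
\end{lem}

\begin{proof}
We choose $h$ at random. We show that for a fixed request each $z\in X\setminus S$ succeeds with probability at least $2^{1-k}$, independently of the others. The request then fails with probability at most $(1-2^{1-k})^{C\log n-k}$. There are $O(n^k)$ possible requests, so a union bound proves the lemma.

For $k=3$ choose all bits $h(T)$ independently and uniformly. Then the claim is immediate.

Let $k\geq4$. For every $(k-2)$-element subset $\rho$ of a facet and every copy $U$ of $\rho$, choose an independent uniform bit $u(\rho,U)$. For a copy $T$ of a facet $f$ put
\[
h(T):=\sum_{\rho\subseteq f,\ |\rho|=k-2}u(\rho,T_\rho),
\]
where $T_\rho\subseteq T$ corresponds to $\rho$. In the sum $h(K)$ every term occurs twice, so $h(K)=0$.

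Fix $S$ and $X$, and condition on all bits $u(\rho,U)$ with $U\subseteq S$. For each $z\in X\setminus S$, the values of $h$ on the new sets are affine functions of the bits $u(\rho,U)$ with $z\in U\subseteq S\cup\{z\}$. Different elements $z$ use different bits. It remains to show that the prescribed values lie in the image of this affine map. For this we determine the non-empty families $J$ of new sets whose values have a constant sum.

Put $K=S\cup\{z\}$. Let $T\in J$ and $y\in T\setminus\{z\}$. The term of $h(T)$ that belongs to $T\setminus\{y\}$ has to cancel against a term from another member of $J$. This is only possible if $|K|=k$, the set $K\setminus\{y\}$ belongs to $J$, and both terms use the same $\rho$. Consequently $J$ consists of all $k-1$ sets $K\setminus\{y\}$ with $y\in S$. Moreover, for any two of these sets, the correspondences between elements and vertices agree on the intersection. So they combine to a single map from $K$ to the vertices.

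Since $k-1\geq3$, any two elements of $K$ lie in a common member of $J$. They are therefore mapped to adjacent vertices. By Lemma~\ref{lem:clique}, $K$ is a copy of a simplex. In this case the sum over $J$ equals $h(S)$, and the request satisfies this equation by definition. There is no other equation to satisfy, so the prescribed values are attained with probability at least $2^{1-k}$.
\end{proof}

Fix such an $h$. The \emph{default} of the facet $F_r$ is $1$, and the default of every other facet is $0$. We define two structures $\cA$ and $\cB$ with universe $V$ and the following relations.
\begin{itemize}
\item In both structures, $\preceq$ is the same linear preorder, whose equivalence classes are the classes of $V$.
\item The $(k-1)$-ary relation $P$ contains only enumerations of copies $T$ of public facets. In $\cA$ it contains those for which $h(T)=1$. In $\cB$ it contains those for which the sum of $h(T)$ and the default of the facet is $1$.
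\item If $k=3$, both structures have a ternary relation $R$, which contains the enumerations of the copies $K$ of simplices with $h(K)=1$.
\end{itemize}
The signature depends only on $k$ and has arity $\max(k-1,3)$. The two structures differ only on the copies of $F_r$.

\begin{lem}\label{lem:dag}
The structures $\cA$ and $\cB$ are separated by an $\FO^k$-sentence with $O(r)$ distinct subformulas.
\end{lem}

\begin{proof}
The formulas $\gamma_0(x):=\top$ and $\gamma_{j+1}(x):=\exists y\,(\lnot\,x\preceq y\land\gamma_j(y))$ count the classes below $x$. So all classes are definable with $O(M)$ distinct subformulas in total.

For every wire $f$ we construct a formula $\eta_f$ with $k-1$ free variables, one for each vertex of $f$. In both structures it holds on a copy $T$ of $f$ exactly if $h(T)=1$. For $F_0$ we use $P$. We treat the other wires in the order $G^1_t,G^2_t,G^3_t,F_{t+1}$ for $t=0,\dots,r-1$. Each of them lies in a simplex whose other wires have already been treated.

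The formula $\eta_f$ uses the remaining variable to choose an element that extends $T$ to a copy $K$ of this simplex. Then $h(T)$ is the sum of $h(K)$ and the bits of the other $k-1$ subsets of $K$. The bit $h(K)$ is given by $R$ if $k=3$, and it is $0$ otherwise. The other bits are given by earlier formulas for wires, and by $P$ for facets that are not wires. Each $\eta_f$ is needed with at most $k!$ namings of the variables, and each adds $O(1)$ subformulas.

Finally, we state that there is a copy of $F_r$ on which $\eta_{F_r}$ and $P$ agree. This holds in $\cA$ and fails in $\cB$.
\end{proof}

\subsection{The lower bound for arbitrary connectives}
Let $g$ and $g'$ be assignments into $\cA$ and $\cB$ with the same domain. Suppose that they map each variable into the same class and identify the same variables. Then each subset $T$ of the image of $g$ corresponds to a subset $T'$ of the image of $g'$. If $T$ is a copy of a facet, we call $h(T)+h(T')$ its \emph{twist}. The pair $(g,g')$ is \emph{consistent} if the following two conditions hold as well.
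\begin{enumerate}
\item Every copy of a public facet in the image of $g$ has the default of this facet as its twist.
\item If the image of $g$ is a copy of a simplex, then its $k$ twists sum to $0$.
\end{enumerate}
The assignments of a consistent pair satisfy the same atoms, and every restriction of a consistent pair is consistent.

A consistent pair of $i$-assignments has \emph{level} $t$ if its image is a copy of a hidden wire of stage $t$ and has twist $1$. Every other consistent pair of $i$-assignments has level $r-1$. Thus all levels are at most $r-1$. A formula \emph{distinguishes} a pair if it holds under exactly one of the two assignments.

\begin{lem}\label{lem:level}
If an $\FO^k[\mathrm{all}]$-formula $\theta=\exists x_i\,\beta$ distinguishes a consistent pair of $i$-assignments of level $\ell$, then $\theta$ has depth at least $\ell$ and $|\theta|_Q\geq2^{\ell-1}$.
\end{lem}

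\begin{proof}
We use induction on $\theta$. The claim is trivial for $\ell\leq1$, so let $\ell\geq2$. Let $(g,g')$ be the pair, with images $S$ and $S'$. We assume that $\theta$ holds under $g$, with witness $z$. The other case is symmetric, because both structures are built from the same $h$.

An \emph{answer} is an element $z'$ such that $(g[x_i\mapsto z],g'[x_i\mapsto z'])$ is consistent. For every answer, $\beta$ distinguishes this extended pair, while no atom does. So some component $\exists x_j\,\gamma$ of $\beta$ distinguishes the restriction to the variables other than $x_j$. If this restriction has level at least $\ell$, the claim follows by induction. We call an answer \emph{safe} if all $k$ restrictions have level at least $\ell$. We find a safe answer in every case but the last.

If $z\in S$, the corresponding element of $S'$ is a safe answer. So let $z\notin S$. By Lemma~\ref{lem:bits} we can find $z'\notin S'$ in the class of $z$ that gives the new sets any twists we like, provided that condition~(2) is satisfied. Indeed, for $k\geq4$ this condition and $h(S\cup\{z\})=0$ ensure that the bits we ask for form a request for $S'$.

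Every new set receives its default as its twist unless we say otherwise. Restrictions whose image is such a set have level $r-1$. If $S\cup\{z\}$ is not a copy of a simplex, this gives a safe answer. So let $S\cup\{z\}$ be a copy of a simplex $\sigma$, and let $S$ be a copy of its facet $f$. If the twists sum to $0$, we again have a safe answer. Otherwise we give twist $1$ to the copy of one further hidden wire of $\sigma$, which we choose as follows.

\emph{Case 1: $\sigma$ is the last gate.} We choose an input of $\sigma$ other than $f$. It has stage $r-1$, so the answer is safe.

In the remaining cases all facets of $\sigma$ have default $0$. Hence $S$ has twist $1$, and $f$ is a hidden wire of stage $\ell$.

\emph{Case 2: $\sigma$ is a link, or $\sigma$ is another gate and $f$ is one of its inputs.} We choose the other wire of stage $\ell$ in $\sigma$. It is hidden because $\ell\geq2$, and the answer is safe.

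\emph{Case 3: $\sigma$ is another gate and $f$ is its output.} The inputs $F_{\ell-1}$ and $G^3_{\ell-1}$ are both hidden. We obtain two answers, one for each choice of an input. For each answer, exactly one restriction has level less than $\ell$. It is the restriction whose image is the copy of the chosen input, and its level is $\ell-1$.

If for one of the answers a component of $\beta$ distinguishes any other restriction, we are done by induction. Otherwise one component distinguishes a pair on $F_{\ell-1}$, and one component distinguishes a pair on $G^3_{\ell-1}$. The first quantifies the variable whose value corresponds to the vertex in $\sigma\setminus F_{\ell-1}$. The second quantifies the variable whose value corresponds to the vertex in $\sigma\setminus G^3_{\ell-1}$. Both answers extend the same assignment $g[x_i\mapsto z]$, so these variables are different. Hence the two components are different. By induction each of them has depth at least $\ell-1$ and at least $2^{\ell-2}$ quantifiers. The claim for $\theta$ follows.
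\end{proof}

\begin{thm}\label{thm:main}
For every $k\geq3$ there are $\varepsilon>0$ and a signature of arity $\max(k-1,3)$ such that the following holds for all sufficiently large $n$. There are two structures with $n$ elements that can be separated in $\FO^k$, but for which every separating $\FO^k[\mathrm{all}]$-sentence has
\[
\text{depth at least }\ \varepsilon\,(n/\log n)^{k-1}\qquad\text{and at least }\ 2^{\varepsilon\,(n/\log n)^{k-1}}\text{ quantifiers.}
\]
Conversely, any two structures with $n$ elements that can be separated in $\FO^k$ are separated by an $\FO^k$-sentence of depth $O(n^{k-1})$ with $2^{O(n^{k-1})}$ quantifiers.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dag} the structures $\cA$ and $\cB$ can be separated in $\FO^k$. Every separating sentence has a component $\exists x_i\,\beta$ that separates them as well. Map all variables other than $x_i$ to one element of $V$, the same in both structures. Since $k\geq3$, this is a consistent pair of level $r-1$. By Lemma~\ref{lem:level} the component has depth at least $r-1$ and at least $2^{r-2}$ quantifiers. The lower bounds follow from $r=\Theta((n/\log n)^{k-1})$. The upper bounds are Lemma~\ref{lem:upper}.
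\end{proof}

For $k=2$, Lemmas~\ref{lem:saturated}, \ref{lem:short} and~\ref{lem:long} give the corresponding lower bound $2^{\Omega(n/\log n)}$ on the quantifier number in $\FO^2$. For $k\geq3$, Lemmas~\ref{lem:dag} and~\ref{lem:level} also show that no choice of connectives can replace the sharing of subformulas.

\begin{cor}
For every $k\geq3$ the logic $\mathrm{DAG}(\FO^k)$ is exponentially more succinct than $\FO^k[\mathrm{all}]$, and in particular than $\FO^k[\leftrightarrow]$.
\end{cor}

\section{Conclusion}
We have determined the worst-case quantifier depth and the logarithm of the worst-case quantifier number for separating structures with $n$ elements in $\FO^k$. For every $k\geq3$ both are $n^{k-1}$ up to a factor of $O((\log n)^{k-1})$. We have also shown that the bi-implication, which saves only a polynomial in full first-order logic, saves an exponential in each fragment $\FO^k$ with $k\geq2$. For $k\geq3$, sharing subformulas gives an exponential saving even over formulas with bi-implication.

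Several questions remain. The polylogarithmic loss in Theorem~\ref{thm:main} comes from the size of our classes, and we do not know how much of it is necessary. The arity of our signatures grows with $k$, so it is natural to ask which bounds hold on graphs. Our random structures do not withstand counting quantifiers, and a lower bound of $2^{n^{\Omega(k)}}$ for counting logic would need a different construction. Finally, Lemma~\ref{lem:elim} and Theorem~\ref{thm:basis} leave open whether a single additional variable is enough to remove the bi-implication at polynomial cost.

\end{document}
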